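\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\RNI}{R^{\mathrm{NI}}}
\newcommand{\RSS}{R^{\mathrm{SS}}}
\newcommand{\RSI}{R^{\mathrm{SI}}}
\newcommand{\RFI}{R^{\mathrm{FI}}}

\title{Exact minimax rates for locally differentially private\\ estimation of power sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the estimation of the power sum $F_\ga=\sum_{k=1}^Kp_k^\ga$ of a discrete distribution from $n$ observations released under $\al$-local differential privacy. We determine the minimax quadratic risk, up to constants depending only on $\ga$, for all $\ga\ne1$, $K$, $n$ and $\al>0$. For $\al\le1$ and $N\asymp n\al^2$, it is $K^{2-2\ga}\wedge K^2(N\log^3K)^{-\ga}$ when $\ga<1$, and $\{K^2(N\log^3N)^{-\ga}\wedge(N\log^3N)^{1-\ga}\}+1/N$ when $\ga>1$. The lower bounds hold for fully interactive mechanisms, and two rounds suffice to attain them. Non-interactive mechanisms have the same rate, except for an additional term $(K\wedge N)^{3-2\ga}/N$ when $1<\ga<3/2$. This holds for every $K$ if a random seed is shared, and for $K$ polynomial in $N$ otherwise. For larger alphabets, no seed and non-integer $\ga>1$, we show that the non-interactive risk is $(1\wedge\log K/N)^{\ga-1}+1/N$ up to powers of $\log N$.
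\end{abstract}

\section{Introduction}

Many measures of the diversity of a discrete distribution $p=(p_1,\dots,p_K)$, including the collision probability and the R\'enyi and Tsallis entropies, are functions of a power sum
\[
F_\ga(p)=\sum_{k=1}^Kp_k^\ga,\qquad \ga\in(0,\infty),\ \ga\ne1 .
\]
Butucea and Issartel \cite{BI} initiated the study of $F_\ga$ under local differential privacy. They found the optimal rate for $\ga\ge2$ and left a gap, polynomial in $K$, for $\ga<2$. They conjectured that their upper bounds are optimal up to logarithms, and asked when interaction between individuals helps. We find the exact rate and answer both questions.

\subsection{Plug-in and Polynomial Approaches}

Without privacy, plugging the empirical distribution into $F_\ga$ loses logarithmic factors \cite{JVHW17}. The optimal estimators replace $x^\ga$ near the origin by a polynomial, which can be estimated without bias \cite{JVHW15,WY}.

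Under strong privacy, each frequency is seen with a noise of order $N^{-1/2}$, where $N\asymp n\al^2$. One can then afford a polynomial of degree $L\asymp\log K$ on an interval of length $\sqrt{L/N}$. Near an endpoint, such a polynomial resolves a fraction $L^{-2}$ of the interval. This suggests the resolution $(N\log^3K)^{-1/2}$. We prove that no mechanism improves on it.

\subsection{Differential Privacy}

In local differential privacy (LDP), individuals randomize their own data before releasing anything \cite{DJW}. A privacy mechanism (PM) is \emph{non-interactive} if the randomizers are fixed in advance, possibly with the help of a \emph{shared seed}. It is \emph{sequentially interactive} if each individual speaks once and may use earlier messages. It is \emph{fully interactive} if individuals may speak repeatedly within one privacy budget. These classes can have very different power \cite{ACFT,BRS,JMNR}.

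\subsection{Contributions}

Our main result, Theorem~\ref{thm:main}, gives the minimax risk up to constants at every privacy level. Table~\ref{tab} displays it for $\al\le1$. The rates are attained by a polynomial estimator, a two-step procedure and a multiscale estimator for large alphabets. The lower bound covers fully interactive PMs.

It follows that the conjecture of \cite{BI} is true for $\ga\notin(1,3/2)$ and false for $\ga\in(1,3/2)$. In the latter range, a second round of communication can gain a power of $N$.

Our second result, Theorem~\ref{thm:large}, concerns non-interactive PMs without a seed. The thresholded estimator of \cite{BI} pays a factor $(\log K)^{\ga-1}$. We show that, for non-integer $\ga$, this factor is unavoidable up to powers of $\log N$.

\begin{table}[h]
\caption{Minimax risk up to constants, for $\al\le1$ and $N\asymp n\al^2\ge2$. The last column holds for all $K$ with a shared seed. Without a seed it holds if $\ga<1$ or $K\le N^{O(1)}$.}
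\label{tab}
\centering
\begin{tabular}{lcc}
\toprule
& Sequentially or fully interactive & Non-interactive\\
\midrule
$0<\ga<1$ & $K^{2-2\ga}\wedge\dfrac{K^2}{(N\log^3K)^\ga}$ & same\\[3mm]
$1<\ga<3/2$ & $\Big(\dfrac{K^2}{(N\log^3N)^\ga}\wedge\dfrac1{(N\log^3N)^{\ga-1}}\Big)+\dfrac1N$ & add $\dfrac{(K\wedge N)^{3-2\ga}}N$\\[3mm]
$3/2\le\ga<2$ & $\Big(\dfrac{K^2}{(N\log^3N)^\ga}\wedge\dfrac1{(N\log^3N)^{\ga-1}}\Big)+\dfrac1N$ & same\\[3mm]
$\ga\ge2$ & $1/N$ & same\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related Literature}

\textit{Local privacy.} The closest work is by Issartel \cite{Is}. For non-interactive PMs and $\al<1$, he proves two general lower bounds for additive functionals, and shows that plug-in type estimators attain the optimal polynomial rates for power sums and entropy. His first bound matches about $\log K$ moments on an interval of length $\sqrt{\log K/N}$, which are also our scales. His second bound uses randomly oriented pairs of symbols, and our proof of the term $(K\wedge N)^{3-2\ga}/N$ is that argument, extended to all $\al$. We go beyond \cite{Is} by matching the logarithmic factors, allowing interaction and all $\al>0$, and treating the dependence on $\log K$.

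Other lower bounds for fully interactive PMs appear in \cite{DR}. Random hashing has been used for $\ga=2$ in \cite{BH,BFS}. A dependence on $\log K$ is known to be necessary for frequency estimation in sup norm \cite{BS}. Our second-round query is the one used in \cite{BRS,BI}.

\textit{Multinomial and Gaussian settings.} Polynomial approximation and moment matching go back to \cite{LNS} and were developed in \cite{CL,WY,JVHW15,CCT}. A Taylor expansion around a pilot estimate is used for bias correction in \cite{HJM}.

\textit{Other tools.} Lemma~\ref{lem:hash} adapts an expander argument from sparse recovery \cite{BGIKS}. The proof of Theorem~\ref{thm:large} constructs iterated Stein kernels from a Poincar\'e inequality, following \cite{CFP,Fa}. It trades entropy for weak correlations, in the spirit of \cite{El}.

\section{Estimators and results}

The data $x_1,\dots,x_n$ are i.i.d.\ with law $p$ in the simplex $\mathcal P_K$, where $K\ge2$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\ga$ unless stated otherwise. Put
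\[
b=\frac{e^\al}{(e^\al-1)^2},\qquad N=\frac nb,\qquad m=n\wedge N,\qquad
\Delta(k)=\frac1{\sqrt{N\log^3(ek)}}+\frac1{n\log(ek)} .
\]
For $\al\le1$ we have $m\asymp N\asymp n\al^2$. We assume $m\ge1$. Below this value the risk has the trivial order $K^{2(1-\ga)_+}$, by Theorem~\ref{thm:main} and monotonicity in $\al$.

\subsection{LDP setup}

A channel $Q$ is $\al$-LDP if $Q(\cdot|x)\le e^\al Q(\cdot|x')$ for all $x,x'$. We consider four classes of PMs.
\begin{itemize}
\item[NI:] individual $i$ releases $z_i\sim Q_i(\cdot|x_i)$, for fixed $\al$-LDP channels $Q_1,\dots,Q_n$.
\item[SS:] the channels may depend on a public random seed, independent of the data.
\item[SI:] the channel $Q_i$ may depend on $z_1,\dots,z_{i-1}$.
\item[FI:] given the data, the transcript $z$ has a density of the form
\begin{equation}\label{eq:FI}
\prod_{i=1}^nq_i(z|x_i),\qquad 0<q_i(z|x)\le e^\al q_i(z|x')\quad\text{for all }i,z,x,x'.
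\end{equation}
\end{itemize}
The last class covers protocols in which individuals write repeatedly on a public board and the whole transcript is $\al$-differentially private: group the messages by sender. We write $\RNI,\RSS,\RSI,\RFI$ for the infimum of $\sup_p\E_p(\hat F-F_\ga)^2$ over estimators and PMs of the class. The first individual can publish a seed, so $\RFI\le\RSI\le\RSS\le\RNI$.

Our procedures use a constant multiple of $n$ individuals, which affects only constants. In Theorems~\ref{thm:poly}--\ref{thm:multi}, we assume that $m$ exceeds a constant depending on $\ga$.

\subsection{Non-interactive privacy mechanism}

We use the unary encoding of \cite{WBLJ}. Let $q=1/(e^\al+1)$. Individual $i$ releases independent bits $z_{i1},\dots,z_{iK}$, where $z_{ik}$ has mean $1/2$ if $x_i=k$ and mean $q$ otherwise. This channel is $\al$-LDP. The variables $y_{ik}=(z_{ik}-q)/(1/2-q)$ satisfy
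\begin{equation}\label{eq:y}
\E y_{ik}=p_k,\qquad \Var y_{ik}=4b+2p_k-p_k^2,\qquad |y_{ik}-p_k|\le2\sqrt{1+4b}.
\end{equation}
Take two groups of $n$ individuals. The first gives the pilot estimate $u_k$, which is the mean of its $y_{ik}$ clipped to $[0,1]$. The second gives the mean $\bar y_k$ and the unbiased estimators
\[
U_{k,j}(u)=\binom nj^{-1}\sum_{|S|=j}\ \prod_{i\in S}(y_{ik}-u)\qquad\text{of }(p_k-u)^j .
\]

\subsection{Polynomial estimator}

Fix a smooth $\chi:[0,\infty)\to[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Let $f_\la(x)=x^\ga\chi(x/\la)$. We call $f_\la$ and $f_\la-f_{2\la}$ \emph{pieces at level $\la$}. A piece $f$ vanishes on $[0,\la]$ and satisfies $|f^{(j)}(x)|\le C_{\ga,j}x^{\ga-j}$ uniformly in $\la$. Write $F[f](p)=\sum_kf(p_k)$. Define the constants
\[
\beta=\begin{cases}\ga-1&\text{if }1<\ga<2,\\1/2&\text{otherwise,}\end{cases}\qquad
\eta=\frac{1-\beta}3,\qquad s=\Big\lceil\ga+\frac2\eta\Big\rceil,\qquad r=4s-1 .
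\]
Given an integer $L$ with $r\le L\le n$ and a large constant $A=A(\ga)$, put
\begin{equation}\label{eq:delta}
\de=A\Big(\sqrt{\frac LN}+\frac Ln\Big),\qquad \Delta=\frac\de{L^2}.
\end{equation}
Let $f$ be a piece at level $\la\ge\Delta$, and let $\kappa\in\{0,1\}$ with $\kappa\le\ga$. Lemma~\ref{lem:approx} gives a polynomial $P(x)=\sum_{j\le L}a_jx^j$, equal to $0$ if $\la\ge4\de$, such that
\begin{equation}\label{eq:approx}
|P(x)-f(x)|\lesssim x^\kappa\la^{\ga-\kappa}(\Delta/\la)^s\qquad\text{on }[0,4\de].
\end{equation}
We estimate $F[f]$ by $\hat F[f]=\sum_k\hat f_k$, where
\[
\hat f_k=\one_{\{u_k\le2\de\}}\sum_{j=0}^La_jU_{k,j}(0)+\one_{\{u_k>2\de\}}\sum_{j=0}^r\frac{f^{(j)}(u_k)}{j!}U_{k,j}(u_k).
\]
The \emph{polynomial estimator} is $\hat F_\ga=\hat F[f_\Delta]$, with $\kappa=0$ and $L=r+\lceil(\log K)/100\rceil$.

\begin{thm}\label{thm:poly}
If $K\le n^2$, then for all $p\in\mathcal P_K$,
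\[
\E(\hat F_\ga-F_\ga)^2\lesssim K^2\Delta(K)^{2\ga}+\one_{\{\ga<1\}}\frac{K^{2-2\ga}}n+\one_{\{\ga>1\}}\Big(\frac1m+\frac{K^{3-2\ga}}N\Big).
\]
\end{thm}

\subsection{Two-step procedure based on a sequentially interactive PM}

The term $K^{3-2\ga}/N$ comes from the linear part $\sum_kg_k\bar y_k$ of $\hat F_\ga$, where $g_k=\ga u_k^{\ga-1}\one_{\{u_k>2\de\}}$. Once the $g_k$ are public, a single query estimates $\sum_kg_kp_k$ more accurately. Let $z_\al=\ga\sqrt{1+4b}=\ga\frac{e^\al+1}{e^\al-1}$. Each member of a third group of $n$ individuals releases $\pm z_\al$ with probability $\frac12(1\pm g_{x_i}/z_\al)$. For $\ga>1$ this is $\al$-LDP. With $\bar z$ the mean of these answers, set
\[
\widetilde F_\ga=\hat F_\ga-\sum_kg_k\bar y_k+\bar z .
\]

\begin{thm}\label{thm:two}
If $1<\ga<2$ and $K\le n^2$, then $\E(\widetilde F_\ga-F_\ga)^2\lesssim K^2\Delta(K)^{2\ga}+1/m$ for all $p\in\mathcal P_K$.
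\end{thm}

\subsection{Multiscale estimator based on a non-interactive PM}

Let $\ga>1$. On a large alphabet, the variance of $\hat F_\ga$ is too large, and we compress the alphabet. Any fixed hash function fails for some $p$. Averaging over many hash functions controls collisions, but leaves fewer individuals for each. The remedy is to use few hash functions for small probabilities, where collisions cost little, and more for larger ones, where noise is tolerable.

Put $\ell=\log(Km)$ and
\[
\tau=\sqrt{\ell/N}+\ell/n,\qquad \la_j=C_12^j\tau/\log^2m,
\]
with $C_1=C_1(\ga)$ large. Let $J$ be the first index such that $\la_J\ge4\de$, where $\de$ is given by \eqref{eq:delta} with $L=\lceil\ell\rceil$. Then $\la_J\asymp\tau$ and $2^J\asymp\log^2m$. Decompose
\begin{equation}\label{eq:dec}
x^\ga=\big(x^\ga-f_{\la_0}(x)\big)+\sum_{j=0}^{J-1}\big(f_{\la_j}-f_{\la_{j+1}}\big)(x)+f_{\la_J}(x).
\end{equation}
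We discard the first term. We estimate the last by $\hat F[f_{\la_J}]$, with $\kappa=1$ and $L=\lceil\ell\rceil$.

For $j<J$, apply Lemma~\ref{lem:hash} with $\la=\la_j$ and $\ep=\ep_j=2^{-(\beta+\eta)j}$. It gives $T_j$ deterministic maps $h_t:[K]\to[B_j]$. Each map receives its own $2n_j$ individuals, where $n_j=\lfloor2^{-\eta j}n/T_j\rfloor$, and these privatize $h_t(x_i)$. From their messages we compute $\hat F[f_{\la_j}-f_{\la_{j+1}}]$, with $\kappa=1$ and $L=r+\lceil(\log m)/100\rceil$, and we average over $t$. The sum of all these estimates is $\overline F_\ga$. It uses $O(n)$ individuals and no seed.

\begin{thm}\label{thm:multi}
Let $\ga>1$. If $\tau\le(\log m)^{-3}$, then for all $p\in\mathcal P_K$,
\[
\E(\overline F_\ga-F_\ga)^2\lesssim\frac{\tau^{2\ga-2}}{(\log m)^{4\beta}}+\frac1m .
\]
For every $K$, we also have $\RNI\lesssim(\tau\wedge1)^{2\ga-2}+1/m$.
\end{thm}

\subsection{Optimality of the Results}

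Define
\[
R^*=\begin{cases}
K^{2-2\ga}\Big[\big(K\Delta(K)\wedge1\big)^{2\ga}+\dfrac1n\Big]&\text{if }\ga<1,\\[3mm]
\big(K\Delta(m)\wedge1\big)^2\Delta(m)^{2\ga-2}+\dfrac1m&\text{if }\ga>1.
\end{cases}
\]

\begin{thm}\label{thm:main}
For all $\ga\in(0,\infty)\setminus\{1\}$, $K\ge2$, $n\ge1$ and $\al>0$ with $m\ge1$:

\textup{1)} $\RFI\asymp\RSI\asymp R^*$.

\textup{2)} $\RSS\asymp R^*+\one_{\{1<\ga<3/2\}}(K\wedge N)^{3-2\ga}/N$.

\textup{3)} $\RNI\asymp\RSS$ if $\ga<1$. The same holds if $\ga>1$ and $K\le m^a$, with constants depending also on $a$.
\end{thm}

For example, let $\al\le1$, $1<\ga<3/2$ and $K\asymp N^{(\ga-1)/2}$. Two rounds give the risk $1/N$, while one round is worse by the factor $N^{(\ga-1)(3-2\ga)/2}$. As $\al\to\infty$, the first term of $\Delta(k)$ disappears and we recover the non-private rates of \cite{JVHW15}.

Some restriction on $K$ in part 3) is necessary.

\begin{thm}\label{thm:large}
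Let $\ga>1$ be a non-integer, $\al\le1$ and $K\ge N$. Then
\[
\frac1{\log^{6\ga}(eN)}\Big(1\wedge\frac{\log K}N\Big)^{\ga-1}+\frac1N\ \lesssim\ \RNI\ \lesssim\ \Big(1\wedge\frac{\log K}N\Big)^{\ga-1}+\frac1N .
\]
\end{thm}

\subsection{Discussion}

For power sums, full interaction never improves the rate of two rounds. Adapting the queries helps only when $1<\ga<3/2$. A shared seed helps only when $\ga>1$ and $K$ is superpolynomial in $m$.

One case is not settled up to constants: the class NI, with $\ga>1$ and superpolynomial $K$. For $1<\ga<2$ and $\al\le1$, Theorems~\ref{thm:multi} and~\ref{thm:large} leave the exponent of $\log N$ between $-6\ga$ and $-4(\ga-1)$. For integer $\ga$ or large $\al$, we prove no lower bound in this case beyond Theorem~\ref{thm:main}.

\newpage
\centerline{\LARGE\textbf{Supplementary Material}}
\appendix

\section{Proofs of upper bounds}

Write $\sigma^2(x)=(b+x)/n=1/N+x/n$. Taking $A\ge8$, we get from \eqref{eq:delta}
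\begin{equation}\label{eq:sigma}
\frac1N\le\de^2,\qquad\frac1n\le\de,\qquad\frac1{n^2}\le\sigma^2(x)\le\frac{2x\de}{AL}\le x^2\quad\text{for }x\ge\de .
\end{equation}
The three estimators are analysed through Lemma~\ref{lem:main}.

\subsection{Polynomial estimator (proof of Theorem~\ref{thm:poly})}

Here $\Delta\asymp\Delta(K)$ and $48^{2L}\lesssim K^{0.08}$. We have $|F_\ga-F[f_\Delta]|\le K(2\Delta)^\ga$. Since $\de=L^2\Delta$, Lemma~\ref{lem:main} bounds the bias by $O(K\Delta^\ga)$, and the variance by a constant times
\[
K^2\Delta^{2\ga}+\frac1N\sum_{p_k>\de}p_k^{2\ga-2}+\frac1n\sum_{p_k>\de}p_k^{2\ga-1}.
\]
By \eqref{eq:sigma} and concavity, the second term is at most $K\de^{2\ga}$ if $\ga<1$, and at most $(1\vee K^{3-2\ga})/N$ if $\ga>1$. The third is at most $K\de^{2\ga}$ if $\ga\le1/2$, at most $K^{2-2\ga}/n$ if $1/2<\ga<1$, and at most $1/n$ if $\ga>1$. Finally, $K\de^{2\ga}\lesssim K^2\Delta^{2\ga}$. \qed

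\subsection{Two-step procedure (proof of Theorem~\ref{thm:two})}

Write
\[
\widetilde F_\ga=\Big[\hat F_\ga-\sum_kg_k(\bar y_k-p_k)\Big]+\Big[\bar z-\sum_kg_kp_k\Big].
\]
The second bracket has second moment at most $z_\al^2/n\lesssim1/m$. The first has the same mean as $\hat F_\ga$. Note that $g_k=f_\Delta'(u_k)\one_{\{u_k>2\de\}}$. By \eqref{eq:var2}, the variance of the first bracket is at most a constant times
\[
K^2\Delta^{2\ga}+\sum_{p_k>\de}\Big(\frac{p_k^{2\ga-4}}{N^2}+\frac{p_k^{2\ga-2}}{n^2}\Big)\le K^2\Delta^{2\ga}+K\de^{2\ga}+\frac1{\de n^2}\lesssim K^2\Delta^{2\ga}+\frac1n . \qed
\]

\subsection{Multiscale estimator (proof of Theorem~\ref{thm:multi})}

Let $\mathcal E=\tau^{\ga-1}(\log m)^{-2\beta}$. Since $\beta\le\ga-1$ and $\la_j\lesssim\tau$,
\begin{equation}\label{eq:levels}
\la_j^{\ga-1}\lesssim\tau^{\ga-1}(\la_j/\tau)^\beta\lesssim2^{\beta j}\mathcal E\qquad(0\le j\le J).
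\end{equation}
We treat the three terms of \eqref{eq:dec}.

\textit{$1^\circ$. Discarded term.} It contributes at most $(2\la_0)^{\ga-1}\lesssim\mathcal E$.

\textit{$2^\circ$. Top level.} Here $L=\lceil\ell\rceil$, $\de\asymp\tau$ and $\la_J\ge4\de$. Lemma~\ref{lem:main} bounds the bias by a constant times $\tau^{\ga-1}\ell^{-2s}+K\tau^\ga e^{-100\ell}\lesssim\mathcal E$. It bounds the variance by a constant times
\[
K\tau^{2\ga}e^{-200\ell}+\frac1n+\frac{1\vee\tau^{2\ga-3}}N\lesssim\mathcal E^2+\frac1m,
\]
where we used $\tau N\ge\sqrt m$.

This step only needs $\tau\le1/2$, which ensures $L\le n$. Discarding everything below the top level costs $O(\tau^{\ga-1})$. For $\tau>1/2$, the estimator $0$ has risk at most $1$. This proves the last assertion of the theorem.

\textit{$3^\circ$. Levels $j<J$.} Now $L\asymp\log m$, $e^{-100L}\le1/m$ and $48^{2L}\lesssim m^{0.08}$. As $\beta+2\eta=1-\eta$,
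\[
\frac{2^{-\eta j}n}{T_j}\asymp\frac{n\log m}\ell\,2^{-(1-\eta)j}\gtrsim\frac1{\tau\log m}\ge\log^2m .
\]
So $n_j$ is of this order, and $n_j\ge L$. Let $\de_j$ be given by \eqref{eq:delta} for the sample size $n_j$. Then $\de_j\lesssim2^{(1-\eta)j}\tau$. Since $n_j$ does not depend on $C_1$, we can choose $C_1$ so that $\de_j/L^2\le2^{-\eta j}\la_j$. Below, $\mathrm{pl}$ denotes a factor $O((\log m)^{O(1)})$. We have $\de_j\le\tau\,\mathrm{pl}$ and $B_j\le m^{0.1}\tau^{-1}\mathrm{pl}$.

The piece $f_{\la_j}-f_{\la_{j+1}}$ is supported in $[\la_j,4\la_j]$ and has Lipschitz constant $O(\la_j^{\ga-1})$. By Lemma~\ref{lem:hash} and \eqref{eq:levels}, hashing changes the target by $O(\ep_j\la_j^{\ga-1})=O(2^{-\eta j}\mathcal E)$.

By Lemma~\ref{lem:main} and $\eta s\ge2$, each of the $T_j$ estimates has bias at most a constant times
\[
\la_j^{\ga-1}2^{-\eta sj}+B_j\de_j^\ga/m\lesssim2^{-j}\mathcal E+\tau^{\ga-1}m^{-1/2}.
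\]
In \eqref{eq:var1}, only probabilities in $(\de_j,8\la_j]$ enter the sum, which is therefore at most $(8\la_j)^{2\ga-1}$ by \eqref{eq:sigma}. So each estimate has variance at most $\tau^{2\ga-1}m^{0.18}\mathrm{pl}$. The estimates are independent, and $\tau/T_j\lesssim\tau(\log m)/\ell\lesssim(\log m)/\sqrt m$. Their average thus has variance $O(\tau^{2\ga-2}m^{-1/4})$.

Summing over the $J\lesssim\log\log m$ levels gives an $L^2$ error $O(\mathcal E)$. \qed

\subsection{Upper bounds in Theorem~\ref{thm:main}}

The estimator $0$ has risk at most $K^{2(1-\ga)_+}$. This suffices when $m$ is bounded, and when $\ga<1$ and $K\Delta(K)\ge1$. If $\ga<1$ and $K\Delta(K)<1$, then $K\le n^2$ and Theorem~\ref{thm:poly} applies. From now on, $\ga>1$ and $m$ is large. Note that $\Delta(k)\le2/\sqrt m$ for all $k$, and that $1/\Delta(m)\le m^{3/2}$.

\textit{Case $K\Delta(m)\le1$.} Then $K\le n^2$ and $K\lesssim N$. If $K\le m^{(\ga-1)/2}$, then $K^2\Delta(K)^{2\ga}\lesssim1/m$. Otherwise $\Delta(K)\lesssim\Delta(m)$. Either way, $K^2\Delta(K)^{2\ga}\lesssim R^*$, and Theorems~\ref{thm:poly} and~\ref{thm:two} give the claims.

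\textit{Case $K\Delta(m)>1$.} We must attain $\Delta(m)^{2\ga-2}+1/m$. If $K\le m^a$, then $\tau\asymp_a\Delta(m)\log^2m$ and $\tau^2\lesssim_a(\log m)/m$. Theorem~\ref{thm:multi} gives the result, by the first relation if $\ga<2$ and by the second if $\ga\ge2$.

For arbitrary $K$, let the seed be a uniformly random map $h:[K]\to[B]$, with $B=\lceil m^2\rceil$. Apply the previous procedure to the $h(x_i)$, whose law we denote by $hp$. The variable $W_k=\sum_{l\ne k}p_l\one_{\{h(l)=h(k)\}}$ lies in $[0,1]$ and has mean at most $1/B$. Moreover,
\[
0\le F_\ga(hp)-F_\ga(p)=\sum_kp_k\big[(p_k+W_k)^{\ga-1}-p_k^{\ga-1}\big]\lesssim\sum_kp_kW_k^{(\ga-1)\wedge1}.
\]
By Jensen's inequality, the second moment of this difference is $O(B^{-((2\ga-2)\wedge1)})=O(R^*)$. \qed

\section{Main lemmas for upper bounds}

\subsection{Bias and variance of $\hat F[f]$}

\begin{lem}\label{lem:main}
Let $f$ be a piece at level $\la\ge\Delta$, and put $g_k=f'(u_k)\one_{\{u_k>2\de\}}$. Let $\mathcal K$ be the set of $k$ such that $p_k>\de$ and $f$ is not identically zero on $[p_k/2,3p_k/2]$. Let $\omega=48^{2L}$ if $\la<4\de$, and $\omega=e^{-200L}$ otherwise. If $A$ is large enough, then
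\begin{align}
\big|\E\hat F[f]-F[f]\big|&\lesssim K^{1-\kappa}\la^{\ga-\kappa}(\Delta/\la)^s+K\de^\ga e^{-100L},\label{eq:bias}\\
\Var\hat F[f]&\lesssim K\de^{2\ga}\omega+\sum_{k\in\mathcal K}p_k^{2\ga-2}\sigma^2(p_k),\label{eq:var1}\\
\Var\Big(\hat F[f]-\sum_kg_k(\bar y_k-p_k)\Big)&\lesssim K\de^{2\ga}\omega+\sum_{k\in\mathcal K}p_k^{2\ga-4}\sigma^4(p_k).\label{eq:var2}
\end{align}
\end{lem}

\begin{proof}
Fix $k$ and drop it from the notation. Let $\rho=p\vee\de$, $D=\hat f-f(p)$ and $D'=D-g(\bar y-p)$. By Lemma~\ref{lem:var}, it suffices to bound $|\E D|$, $\E D^2$ and $\E D'^2$. Let $G=\{|u-p|\le\rho/2\}$. Lemma~\ref{lem:mom} and \eqref{eq:sigma} give, with $c$ numerical,
\begin{equation}\label{eq:pilot}
\Pb(G^c)\le2e^{-cAL\rho/\de},\qquad\E|u-p|^j\le C_j\sigma(\rho)^j\le C_j\rho^j .
\end{equation}
Write $\|\cdot\|_u$ for the $L^2$ norm given $u$.

If $u\le2\de$, then $\|U_j(0)\|_u\le(2\rho^2)^{j/2}$ for $j\le L$, by Lemma~\ref{lem:mom} and \eqref{eq:sigma}. The coefficient bound in Lemma~\ref{lem:approx} and $|f(p)|\lesssim\rho^\ga$ then give
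\begin{equation}\label{eq:small}
\|D\|_u=\|D'\|_u\lesssim\de^\ga(12\rho/\de)^L .
\end{equation}
If $u>2\de$, then $\|U_j(u)\|_u\lesssim(|p-u|+\sigma(\rho))^j$ for $j\le r$. Hence $\|D\|_u+\|D'\|_u\lesssim\de^\ga((u+\rho)/\de)^r$.

\textit{$1^\circ$. On $G^c$.} By the last two bounds, \eqref{eq:pilot}, the Cauchy--Schwarz inequality and $r\le L$,
\[
\E\big[(D^2+D'^2)\one_{G^c}\big]\lesssim\de^{2\ga}(12\rho/\de)^{2L}e^{-cAL\rho/(2\de)}\le\de^{2\ga}e^{-200L}
\]
for $A$ large. The contribution to the bias is $O(\de^\ga e^{-100L})$.

\textit{$2^\circ$. On $G\cap\{u\le2\de\}$.} Here $p\le4\de$, so the conditional bias is bounded by \eqref{eq:approx}. The conditional second moments are $O(\de^{2\ga}48^{2L})$ by \eqref{eq:small}. They vanish if $\la\ge4\de$, since then $P=0$ and $f(p)=0$.

\textit{$3^\circ$. On $G\cap\{u>2\de\}$.} Here $p>\de$ and $u\in[p/2,3p/2]$. If $k\notin\mathcal K$, then $D=D'=0$. Otherwise $p\ge2\la/3$. The conditional bias is a Taylor remainder, of size $O(p^{\ga-4s}|u-p|^{4s})$. By \eqref{eq:pilot} and \eqref{eq:sigma}, its contribution is at most a constant times
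\[
p^\ga\Big(\frac\de{pL}\Big)^{2s}\le p^\ga\Big(\frac\Delta p\Big)^s\lesssim p^\kappa\la^{\ga-\kappa}\Big(\frac\Delta\la\Big)^s .
\]
Further, $D'$ is the sum of this conditional bias and of $\sum_{j=2}^rf^{(j)}(u)\{U_j(u)-(p-u)^j\}/j!$. Its second moment on this event is therefore at most a constant times
\[
\sum_{j=2}^{r+1}p^{2\ga-2j}\sigma(p)^{2j}\lesssim p^{2\ga-4}\sigma^4(p)\le p^{2\ga-2}\sigma^2(p).
\]
The term $g(\bar y-p)$ adds $O(p^{2\ga-2}\sigma^2(p))$. Summing over $k$ completes the proof.
\end{proof}

\subsection{Deterministic hashing}

\begin{lem}\label{lem:hash}
Let $\ep\in(0,1]$ and $\la>0$. Put
\[
S=\lceil1/(\ep\la)\rceil,\qquad B=\lceil e\,m^{0.1}S/\ep\rceil,\qquad T=\lceil20\ell/(\ep\log m)\rceil .
\]
There are maps $h_1,\dots,h_T:[K]\to[B]$ such that, for all $p\in\mathcal P_K$ and all Lipschitz $f$ vanishing on $[0,\la]$,
\[
\Big|\frac1T\sum_{t=1}^TF[f](h_tp)-F[f](p)\Big|\le8\ep\operatorname{Lip}(f).
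\]
\end{lem}

\begin{proof}
Call $T|I|-\sum_t|h_t(I)|$ the number of repeats of a set $I\subset[K]$. For uniformly random maps and $|I|=i\le S$, this number is stochastically dominated by a $\mathrm{Bin}(Ti,S/B)$ variable. It exceeds $\ep Ti$ with probability at most $(eS/(\ep B))^{\ep Ti}\le e^{-2\ell i}$. Since $\sum_{i\ge1}K^ie^{-2\ell i}<1$, we can fix maps for which every $I$ with $|I|\le S$ has at most $\ep T|I|$ repeats.

Relabel the symbols so that $p_1\ge\dots\ge p_K$. A bucket is a pair $(t,v)\in[T]\times[B]$, and it contains the symbols of $h_t^{-1}(v)$. Call it heavy if its mass exceeds $\la$. There are at most $T/\la$ heavy buckets, and the other buckets cause no error. A heavy bucket causes an error of at most $2\operatorname{Lip}(f)$ times the mass of its symbols other than the first. Let $d_k$ be the number of heavy buckets in which $k$ appears and is not the first symbol. It remains to show that $\sum_kp_kd_k\le4\ep T$.

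For $j\le S$, we have $\sum_{k\le j}d_k\le\ep Tj$. For any $I$ with $|I|\le S$, we have $\sum_{k\in I}d_k\le T/\la+\ep TS\le2\ep TS$. For $j>S$, split $[j]$ into at most $2j/S$ such sets. Thus $\sum_{k\le j}d_k\le4\ep Tj$ for all $j$, and summation by parts gives the claim.
\end{proof}

\section{Auxiliary lemmas for upper bounds}

\begin{lem}\label{lem:approx}
There is a polynomial $P=\sum_{j\le L}a_jx^j$ satisfying \eqref{eq:approx} and $|a_j|(4\de)^j\lesssim6^L\de^\ga$. If $\la\ge4\de$, one can take $P=0$.
\end{lem}

\begin{proof}
Assume $\la<4\de$. The function $\psi(t)=f(t^2)/t^{2\kappa}$ is smooth and even, and vanishes for $t^2\le\la$. Since $s\ge\ga$, we have $|\psi^{(2s)}|\lesssim\la^{\ga-\kappa-s}$.

Jackson's theorem \cite{DL} states that, for $d\ge j$, a $C^j$ function $\psi$ on $[-a,a]$ is within $C_j(a/d)^j\|\psi^{(j)}\|_\infty$ of a polynomial of degree $d$. Apply it with $a=2\sqrt\de$, $j=2s$ and $d=2L-2$, and take the even part $\widetilde P(t^2)$ of the approximant. Then $P(x)=x^\kappa\widetilde P(x)$ satisfies \eqref{eq:approx}, and so $|P|\lesssim\de^\ga$ on $[0,4\de]$.

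By Bernstein's ellipse inequality, a polynomial of degree $L$ bounded by $1$ on $[0,1]$ is bounded by $(3+\sqrt8)^L\le6^L$ on the unit circle. Cauchy's formula then bounds its coefficients by $6^L$.
\end{proof}

\begin{lem}\label{lem:mom}
For all $t>0$, $1\le j\le n$ and fixed $u\in\mathbb R$,
\begin{gather*}
\Pb(|u_k-p_k|\ge t)\le2\exp\Big(-\frac{cnt^2}{b+p_k+t}\Big),\qquad\E|u_k-p_k|^j\le C_j\big(\sigma(p_k)+1/n\big)^j,\\
\E U_{k,j}(u)^2\le\big((p_k-u)^2+4j\sigma^2(p_k)\big)^j .
\end{gather*}
\end{lem}

\begin{proof}
Because of clipping, we may assume $t\le1$, and then $t\sqrt{1+4b}\le2t+b$. The first bound follows from Bernstein's inequality and \eqref{eq:y}, and the second by integration. For the third, let $V=\Var y_{ik}$. Expanding in the centred variables $y_{ik}-p_k$ gives
\[
\E U_{k,j}(u)^2=\sum_{i=0}^j\binom ji^2\binom ni^{-1}V^i(p_k-u)^{2(j-i)}.
\]
Now use $\binom ji/\binom ni\le(j/n)^i$ and $V/n\le4\sigma^2(p_k)$.
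\end{proof}

\begin{lem}\label{lem:var}
If each $H_k$ is a function of the bits $(z_{ik})_i$, then $\Var\sum_kH_k\le2\sum_k\Var H_k$.
\end{lem}

\begin{proof}
Let $\phi_{ik}$ be the standardized bit $z_{ik}$, and expand $H_k-\E H_k=\sum_{S\ne\emptyset}c_{k,S}\prod_{i\in S}\phi_{ik}$. Let $\Gamma$ be the correlation matrix of $(z_{ik})_k$. Its off-diagonal entries lie in $[-1,0]$, because the corresponding covariances are $-(1/2-q)^2p_kp_l$. Since $\Gamma$ is positive semidefinite, $\sum_{k\ne l}|c_kc_l\Gamma_{kl}|\le\sum_kc_k^2$ for every vector $c$. By independence of the individuals,
\[
\Var\sum_kH_k=\sum_{S\ne\emptyset}\sum_{k,l}c_{k,S}c_{l,S}\Gamma_{kl}^{|S|}\le2\sum_{S\ne\emptyset}\sum_kc_{k,S}^2 .\qedhere
\]
\end{proof}

\section{Proofs of lower bounds}

We write $\Pb_p$ for the law of the transcript, $e_k$ for the point mass at $k$, and $q_i(z|v)=\sum_xv_xq_i(z|x)$ for $v\in\mathbb R^K$. We use Le Cam's bound \cite{Ts}: if $\Pb_p$ and $\Pb_{p'}$ are within total variation $1/2$, then the risk is at least a numerical constant times $(F_\ga(p)-F_\ga(p'))^2$.

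\subsection{Fully interactive mechanisms (Theorem~\ref{thm:main}, part 1)}

The first lemma controls the likelihood along one coordinate, for complex values of that coordinate. It requires no independence between messages.

\begin{lem}\label{lem:analytic}
Consider a PM of the form \eqref{eq:FI}. Let $p_K\ge1/2$, $k<K$, $L\ge1$ and $\varrho=\sqrt{L/N}\vee(L/n)$. Then
\[
\frac{d\Pb_{p+t(e_k-e_K)}}{d\Pb_p}=1+\sum_{j=1}^nt^jZ_j,\qquad\text{with}\quad\E_p|Z_j|\le e^{2L}\varrho^{-j}.
\]
\end{lem}

\begin{proof}
The likelihood ratio is $\prod_i(1+ta_i)$, where $a_i=(q_i(z|k)-q_i(z|K))/q_i(z|p)$. The density \eqref{eq:FI} integrates to $1$ for every input. Hence, for arbitrary real vectors $v^{(i)}$,
\begin{equation}\label{eq:multi}
\int\prod_iq_i(z|v^{(i)})=\prod_i\sum_xv^{(i)}_x .
\end{equation}
In particular, $\E_p\prod_i(c+c'a_i)=c^n$ for all real $c,c'$.

Since $q_i(z|K)\le2q_i(z|p)$, we have $-2(1-e^{-\al})\le a_i\le2(e^\al-1)$. Therefore $a_i^2\le c_\al a_i+4/b$, for a constant $c_\al$. For complex $t$,
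\[
|1+ta_i|\le\frac{1+|1+ta_i|^2}2\le1+\frac{2|t|^2}b+\Big(\operatorname{Re}t+\frac{c_\al|t|^2}2\Big)a_i .
\]
Multiplying over $i$ and taking expectations gives $\E_p\prod_i|1+ta_i|\le e^{2N|t|^2}$.

We also have $|1+ta_i|\le q_i(z\,|\,p+|t|e_k+|t|e_K)/q_i(z|p)$. By \eqref{eq:multi}, the same expectation is at most $e^{2n|t|}$. It is thus at most $e^{2L}$ on the circle $|t|=\varrho$, and Cauchy's formula concludes.
\end{proof}

\begin{lem}\label{lem:priors}
Let $\ga\in(0,2)\setminus\{1\}$, let $L\ge1$ be an integer and $\Delta>0$. There are probability measures $\mu_+,\mu_-$ on $[0,L^2\Delta]$ with equal moments up to order $L$, with means $O(\Delta)$, and with $|\int t^\ga d(\mu_+-\mu_-)|\gtrsim\Delta^\ga$.
\end{lem}

\begin{proof}
By scaling, take $\Delta=1$. On the set $\mathcal X=\{0,\frac13,\frac23\}\cup\{1,4,\dots,L^2\}$, define weights $w$ by the partial fraction expansion
\[
\frac1t\prod_{x\in\mathcal X\setminus\{0\}}\frac x{t+x}=\sum_{x\in\mathcal X}\frac{w(x)}{t+x}.
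\]
The left side is $O(t^{-L-3})$ at infinity, so $\sum_xw(x)x^j=0$ for $0\le j\le L$. Computing residues gives $w(0)=1$, $|w(\frac13)|+|w(\frac23)|\lesssim1$, and
\[
|w(i^2)|=\frac{2\,L!^2}{(L-i)!\,(L+i)!}\cdot\frac{2/9}{(i^2-\frac13)(i^2-\frac23)}\le\frac2{i^4}.
\]
Hence $\sum_x|w(x)|(1+x)\lesssim1$. Multiply the expansion by $t^\ga$ and integrate along a keyhole contour. Since $\sum_{x\ne0}1/x\le7$, we get
\[
\Big|\sum_xw(x)x^\ga\Big|=\frac{|\sin\pi\ga|}\pi\int_0^\infty t^{\ga-1}\prod_{x\ne0}\frac x{t+x}\,dt\ge\frac{|\sin\pi\ga|}\pi\int_0^\infty t^{\ga-1}e^{-7t}\,dt\gtrsim1 .
\]
Take for $\mu_\pm$ the normalized positive and negative parts of $w$.
\end{proof}

\begin{lem}\label{lem:hybrid}
Let $\ga\in(0,2)\setminus\{1\}$. There are constants $c_0,L_0>0$ with the following property. If integers $1\le k<K$ and $L$, and a real $\Delta>0$, satisfy
\[
\Delta\le c_0\min\Big\{\frac1k,\ \frac1{L^3},\ \frac1{\sqrt{NL^3}}+\frac1{nL}\Big\},\qquad L\ge L_0+\log k+(\ga-1)_+\log\frac1\Delta,
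\]
then $\RFI\gtrsim k^2\Delta^{2\ga}$.
\end{lem}

\begin{proof}
Put $\de=L^2\Delta$. For $c_0$ small, we have $\de\le e^{-5}\varrho$ and $\de\le1/(16L)$, and the means of $\mu_\pm$ are at most $1/(16k)$. For $t$ in $\Omega=\{t\in[0,\de]^k:\sum_jt_j\le1/2\}$, let
\[
p(t)=\Big(t_1,\dots,t_k,0,\dots,0,1-\sum_jt_j\Big).
\]
Then $|F_\ga(p(t))-1|\le\omega:=3k\de^{\ga\wedge1}$. Let $\hat F$ have maximal risk $\mathcal R$. Clip it to $[1-\omega,1+\omega]$, which does not increase its risk on $\Omega$. Let $D(t)=\E_{p(t)}\hat F-F_\ga(p(t))$ on $\Omega$, and $D=0$ elsewhere. Then $|D|\le\sqrt{\mathcal R}\wedge2\omega$.

Let $\Pi_j=\mu_+^{\otimes j}\otimes\mu_-^{\otimes(k-j)}$. To compare $\Pi_j$ with $\Pi_{j-1}$, condition on the coordinates other than $j$, and call their sum $\Sigma$. Chernoff's bound gives
\[
\Pb(\Sigma>1/4)\le\exp\Big(-\frac1{4\de}+\frac{e-1}{16\de}\Big)\le e^{-2L}.
\]
Suppose $\Sigma\le1/4$, so that $t\in\Omega$ for all $t_j\in[0,\de]$. Integrate $D$ in $t_j$ against $\mu_+-\mu_-$, which annihilates polynomials of degree at most $L$. By Lemma~\ref{lem:analytic}, the term $\E_{p(t)}\hat F$ contributes at most $2\omega\sum_{i>L}e^{2L-5i}\le\omega e^{-2L}$ in absolute value. By its binomial series, the term $(1-\Sigma-t_j)^\ga$ contributes $O((2\de)^{L+1})=O(\omega e^{-2L})$. Only $t_j^\ga$ remains. Altogether,
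\[
\int D\,d\Pi_j-\int D\,d\Pi_{j-1}=-\int t^\ga\,d(\mu_+-\mu_-)+O(\omega e^{-2L}).
\]
The condition on $L$ gives $\omega e^{-2L}\le3L^2e^{-L}\Delta^\ga$. For $L_0$ large, this error is less than half the main term. Summing over $j$ gives $2\sqrt{\mathcal R}\gtrsim k\Delta^\ga$.
\end{proof}

We now prove that $\RFI\gtrsim R^*$.

\textit{$1^\circ$. Case $\ga<1$.} Apply Lemma~\ref{lem:hybrid} with $k=K-1$, $L=\lceil L_0+\log K\rceil$ and $\Delta=c(\Delta(K)\wedge1/K)$, for a small constant $c$. This gives the first term of $R^*$.

For the second term, let $p(t)=(\frac t{K-1},\dots,\frac t{K-1},1-t)$ with $t\in[\frac14,\frac13]$. The derivative of $F_\ga(p(t))$ is at least a constant times $K^{1-\ga}$. Two values of $t$ at distance $c/\sqrt n$ give laws within total variation $1/2$, even without privacy. Le Cam's bound gives $K^{2-2\ga}/n$.

\textit{$2^\circ$. Case $\ga>1$.} Let $p(t)=(t,0,\dots,0,1-t)$, and compare $t=\frac14$ with $t=\frac14+c/\sqrt m$. The values of $F_\ga$ differ by order $m^{-1/2}$. The laws are within total variation $1/2$: use Lemma~\ref{lem:analytic} with $L=1$ if $m=N$, and the non-private bound if $m=n$. So $\RFI\gtrsim1/m$. This is the claim if $\ga\ge2$ or $m$ is bounded.

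Otherwise, apply Lemma~\ref{lem:hybrid} with $L=\lceil4\log m\rceil$, $\Delta=c\Delta(m)$ and $k=(K-1)\wedge\lceil1/\Delta(m)\rceil$. Its conditions hold for large $m$, because $m^{-3/2}\le\Delta(m)\le2m^{-1/2}$. This gives the first term of $R^*$. \qed

\subsection{Non-interactive mechanisms (Theorem~\ref{thm:main}, parts 2 and 3)}

It remains to show that $\RSS\gtrsim(K\wedge N)^{3-2\ga}/N$ for $1<\ga<3/2$. We use random orientations, as in \cite{Is}. Let $k=\lfloor(K/2)\wedge N\rfloor$. For signs $\xi\in\{\pm1\}^k$, let $p(\xi,t)$ give the masses $(1\pm t\xi_j)/(2k)$ to the symbols $2j-1$ and $2j$, for $j\le k$. Take $t=\frac14$ and $t'=t+\frac14\sqrt{k/N}$. For every $\xi$, the two values of $F_\ga$ differ by order $k^{1-\ga}\sqrt{k/N}$.

Fix the seed and an individual, whose channel has densities $q(z|x)$. Let $\bar q=\frac1{2k}\sum_{x\le2k}q(z|x)$ and $d_j=q(z|2j-1)-q(z|2j)$. Privacy gives both
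\[
|d_j|\le(e^\al-1)\bar q\qquad\text{and}\qquad|d_j|\le(1-e^{-\al})\big(q(z|2j-1)+q(z|2j)\big).
\]
Hence $\sum_jd_j^2\le2k\bar q^2/b$. The output density under $p(\xi,t)$ is at least $\bar q/2$. So the $\chi^2$ divergence between the two output laws, averaged over uniform $\xi$, is at most
\[
\frac{(t'-t)^2}{2k^2}\int\frac{\sum_jd_j^2}{\bar q}\le\frac{(t'-t)^2}{kb}=\frac1{16n}.
\]
Sum over individuals and average over the seed. For some $\xi$, the Kullback--Leibler divergence between the two transcripts is at most $1/16$. Pinsker's inequality and Le Cam's bound conclude. \qed

\subsection{Large alphabets without a seed (Theorem~\ref{thm:large})}

The upper bound is in Theorem~\ref{thm:multi}. Theorem~\ref{thm:main} gives the term $1/N$ of the lower bound. It gives the whole lower bound if $N$ is bounded or $K\le N^{2\ga+6}$. So assume that $N$ is large and $K>N^{2\ga+6}$. Put
\[
M=\lceil\log N\rceil,\qquad\ep=\frac1{50}\Big(1\wedge\frac{\log K}N\Big)^{1/2}.
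\]
We place clusters of $M$ atoms at random locations. For a suitable law of the locations, we show that the PM sees essentially only the low-order integer power sums of each cluster.

We may assume that each $Q_i$ has finitely many outputs, all of positive probability (see also \cite{KOV}). Indeed, the vectors $(q_i(z|x))_x$ lie in a fixed polyhedral cone. Decomposing them along its extreme rays writes $Q_i$ as a post-processing of an $\al$-LDP channel with finitely many outputs. We may also assume that $\hat F$ is deterministic with values in $[0,1]$.

\medskip
\textit{$1^\circ$. The masses in a cluster.} For $\phi\in[0,\pi]$, let
\[
\theta_a(\phi)=\frac2M\sin^2\Big(\frac{\phi+a\pi}M\Big),\qquad a=1,\dots,M .
\]
For $y>0$, we have the classical Fourier series $|\sin x|^{2y}=\sum_{l\in\mathbb Z}c_l(y)e^{2ilx}$, with
\[
c_l(y)=\frac{(-1)^l\,\Gamma(2y+1)}{4^y\,\Gamma(y+l+1)\Gamma(y-l+1)} .
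\]
It gives $\sum_a\theta_a(\phi)^y=(2/M)^yM\sum_lc_{lM}(y)e^{2il\phi}$. For integers $1\le y<M$, this sum does not depend on $\phi$, and it equals $1$ for $y=1$. For the non-integer $y=\ga$, the reflection formula gives $|c_M(\ga)|\asymp M^{-2\ga-1}$. So there are two points $\theta,\theta'$ on this path with
\begin{equation}\label{eq:profile}
\sum_a\theta_a^\ga-\sum_a\theta_a'^\ga\gtrsim M^{-3\ga}.
\end{equation}

\textit{$2^\circ$. The law of the locations.} Let $\nu_i=Q_i(\cdot|K)$ and $\widetilde Q_i(\cdot|k)=(1-4\ep)\nu_i+4\ep Q_i(\cdot|k)$. The density of $\widetilde Q_i(\cdot|k)$ with respect to $\nu_i$ is within $8\ep\al\le1/2$ of $1$. The laws $P_k=\bigotimes_i\widetilde Q_i(\cdot|k)$ therefore satisfy
\[
\KL(P_k\|P_l)\le512\,n\al^2\ep^2\le\tfrac14\log K .
\]
For a law $\Lambda$ on $[K-1]$, draw $k\sim\Lambda$ and then $\zeta\sim P_k$. Choose $\Lambda$ to maximize $H(k)-2I(k;\zeta)$, where $H$ is the entropy and $I$ the mutual information. The maximizer has full support, because $I$ is smooth in $\Lambda$ while $H$ has infinite slope at the boundary.

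Let $P_\Lambda$ be the law of $\zeta$. The first-order condition is $\Lambda_k\propto\exp(-2\KL(P_k\|P_\Lambda))$. By convexity of $\KL$, it implies
\begin{equation}\label{eq:spread}
\max_k\Lambda_k\le\frac{\sqrt K}{K-1}\le\frac2{\sqrt K}.
\end{equation}
Now perturb $\Lambda$ to $\Lambda(1+th)$, where $\E h(k)=0$. The second derivative of the objective at $t=0$ is $-\E h(k)^2+2\E(\E[h(k)|\zeta])^2$, and it is nonpositive. Thus conditioning on $\zeta$ has squared norm at most $1/2$ on centred functions of $k$. The same holds for its adjoint, so for every function $\psi$,
\begin{equation}\label{eq:corr}
\Var\E[\psi(\zeta)|k]\le\tfrac12\Var\psi(\zeta).
\end{equation}

\textit{$3^\circ$. A Poincar\'e inequality and Stein kernels.} Let $\xi_i(\cdot)$ be the vector formed by an orthonormal basis of the centred functions in $L^2(\nu_i)$. A probability measure on the $i$th output space equals $(1+\langle X_i,\xi_i\rangle)\nu_i$, where $X_i$ is the mean of $\xi_i$ under that measure. We call $X_i$ its coordinates. Put
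\[
Y=(\xi_i(\zeta_i))_{i\le n},\qquad v(k)=\E[Y|k].
\]
Then $|v(k)|^2\le n(8\ep\al)^2\le N$.

Let $\mathcal V$ be the space of polynomials in $X=(X_1,\dots,X_n)$ that are affine in each block $X_i$. For $\Psi\in\mathcal V$, the block gradient $\nabla_i\Psi$ does not depend on $X_i$. Since $\widetilde Q_i\le\frac32\nu_i$, the Efron--Stein inequality gives $\Var(\Psi(Y)|k)\le\frac32\E[|\nabla\Psi(Y)|^2\,|\,k]$. With \eqref{eq:corr} and the law of total variance, we obtain
\[
\Var\Psi(Y)\le3\,\E|\nabla\Psi(Y)|^2\qquad\text{for all }\Psi\in\mathcal V .
\]
By the Riesz representation theorem, for each function $h$ of $(k,Y)$ there is then a vector-valued function $S$ of $(k,Y)$ such that $\E|S|^2\le3\,\E h^2$ and
\begin{equation}\label{eq:stein}
\E[h\,\Psi(Y)]=\E h\;\E\Psi(Y)+\E\langle S,\nabla\Psi(Y)\rangle\qquad\text{for all }\Psi\in\mathcal V .
\end{equation}
Start from $S_1=v(k)$. Obtain $S_{j+1}$ by applying this construction to each entry of $S_j$. Then $S_j$ is a random tensor of order $j$, and $\E|S_j|^2\le3^{j-1}N$ in Hilbert--Schmidt norm.

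\medskip
\textit{$4^\circ$. One cluster.} Fix a nonnegative vector $p'$ with total mass $1-\ep$ and $p'_K\ge3/4$. Let $(k_a,Y_a)$, $a\le M$, be independent copies of $(k,Y)$. For a probability vector $\vartheta$, let $G(\vartheta)$ be the expectation of $\hat F$ under the random distribution $p=p'+\ep\sum_a\vartheta_ae_{k_a}$. We claim that
\begin{equation}\label{eq:cluster}
|G(\theta)-G(\theta')|\le\pi\sqrt{NM}\,(12/M)^{(M-1)/2}.
\end{equation}

The law of $z_i$ under $p$ is $\bar\mu_i+\frac14\sum_a\vartheta_a\widetilde Q_i(\cdot|k_a)$, where $\bar\mu_i=Q_ip'-(\frac14-\ep)\nu_i\ge\frac12\nu_i$. Define $\Phi\in\mathcal V$ by
\[
\Phi(X)=\int\hat F\,d\bigotimes_i\mu_i,\qquad\mu_i=\bar\mu_i+\tfrac14\big(1+\langle X_i,\xi_i\rangle\big)\nu_i .
\]
The blocks of the $Y_a$ are independent given the $k_a$. Hence $G(\vartheta)=\E\Phi(X)$ with $X=\sum_a\vartheta_aY_a$.

We first bound the derivatives of $\Phi$ at such a point $X$. Each $X_i$ is the coordinate vector of a probability measure, so $\mu_i$ is a probability measure with $\mu_i\ge\nu_i/2$. The score map $x\mapsto\frac14\langle x,\xi_i\rangle\,d\nu_i/d\mu_i$ is therefore a contraction into the centred functions of $L^2(\mu_i)$. A derivative of $\Phi$ in a set $I$ of distinct blocks is the inner product of $\hat F$ with a product of such scores. Its Hilbert--Schmidt norm is thus at most the $L^2$ norm of the component $\hat F_I$ in the Hoeffding decomposition of $\hat F$ under $\bigotimes_i\mu_i$. Derivatives that repeat a block vanish. So
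\begin{equation}\label{eq:deriv}
|\nabla^j\Phi(X)|^2\le j!\sum_{|I|=j}\|\hat F_I\|^2\le j!\,.
\end{equation}

Next, since $\nabla_i\Phi$ does not depend on the $i$th block,
\[
\frac{\partial}{\partial\vartheta_a}\E\Phi(X)=\E\langle Y_a,\nabla\Phi(X)\rangle=\E\langle v(k_a),\nabla\Phi(X)\rangle .
\]
Condition on the copies other than $a$. Each entry of $\nabla^j\Phi(X)$, as a function of $Y_a$, belongs to $\mathcal V$, and differentiating it produces a factor $\vartheta_a$. Applying \eqref{eq:stein} $M-1$ times gives
\[
\frac{\partial}{\partial\vartheta_a}\E\Phi(X)=\sum_{j=1}^{M-1}\vartheta_a^{j-1}\big\langle\E S_j,\E\nabla^j\Phi(X)\big\rangle+\vartheta_a^{M-1}\E\big\langle S_M(k_a,Y_a),\nabla^M\Phi(X)\big\rangle .
\]
The inner products in the sum do not depend on $a$. Along the path of step $1^\circ$, we have $\sum_a\dot\theta_a\theta_a^{j-1}=0$ for $1\le j<M$. So the sum cancels in $\frac d{d\phi}G(\theta(\phi))$. By \eqref{eq:deriv}, the last term is at most
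\[
(2/M)^{M-1}\sqrt{3^{M-1}N\,M!}\le\sqrt{NM}\,(12/M)^{(M-1)/2}
\]
in absolute value. Since $\sum_a|\dot\theta_a|\le1$, integrating over $\phi$ proves \eqref{eq:cluster}.

\medskip
\textit{$5^\circ$. Conclusion.} Take $J=\lfloor1/(4\ep)\rfloor\lesssim\sqrt N$ clusters of mass $\ep$. Draw all $JM$ locations independently from $\Lambda$, and put the remaining mass on the symbol $K$. Under the first prior, every cluster has profile $\theta$. Under the second, every cluster has profile $\theta'$.

Change the clusters one at a time, conditioning on the others. By \eqref{eq:cluster}, the two prior means of $\hat F$ differ by at most $\pi J\sqrt{NM}(12/M)^{(M-1)/2}$. This is $O(N^{-\ga-1})$, because $M\ge\log N$.

By \eqref{eq:spread}, two locations coincide with probability at most $(JM)^2/\sqrt K=O(N^{-\ga-1})$. Also $0\le F_\ga\le1$. By \eqref{eq:profile}, the two prior means of $F_\ga$ therefore differ by at least
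\[
cJ\ep^\ga M^{-3\ga}-O(N^{-\ga-1}).
\]
The main term has order $\ep^{\ga-1}M^{-3\ga}\gtrsim N^{-\ga}$, so it dominates both errors. Under one of the priors, the mean bias of $\hat F$ is thus at least of order $\ep^{\ga-1}M^{-3\ga}$ in absolute value. Squaring gives the lower bound. \qed

\end{document}
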